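# A four-step proof of universal secrecy for wiretap networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Silva and Kschischang proved that coset coding with any linear maximum-rank-distance (MRD) code secures any feasible linear network code at the optimal rate of $n-\mu$ packets. We give a self-contained proof. Secrecy follows in four steps from one observation: every message has an encoding that puts zero on all the tapped links. The upper bound is a pigeonhole count. The proof uses no entropy, no duality and no reduction to full-rank wiretappers.

## 1. The theorem

Let $0\le\mu\le n\le m$, and put
$$F=\mathbb F_{q^m},\qquad Q=q^m,\qquad k=n-\mu .$$
A *packet* is an element of $F$, and a *word* is a column vector $x\in F^n$. The *rank* of a word is the dimension of the $\mathbb F_q$-span of its entries.

**Networks.** The source sends a word $x$. Under an $\mathbb F_q$-linear network code, each link carries a packet $bx$, where $b\in\mathbb F_q^{1\times n}$ is the coding vector of that link. The network code is *feasible* if every destination can recover $x$. Equivalently, the coding vectors entering each destination span $\mathbb F_q^{1\times n}$. A wiretapper on at most $\mu$ links sees $Bx$, where $B$ is a matrix over $\mathbb F_q$ with $n$ columns and at most $\mu$ rows.

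**Schemes.** A *scheme* assigns a random word $X_s$ to each message $s$ in a finite nonempty set $M$. The values that $X_s$ takes with positive probability are the *encodings* of $s$. Different messages must have no encoding in common, so that the destinations can decode. The *rate* is $\log_Q|M|$ packets.

The scheme is *secure against $B$* if the distribution of $BX_s$ is the same for all $s$. For a random message $S$ with support $M$, decodability and security are exactly the conditions of [1]: the transmitted word determines $S$, and the observation is independent of $S$. The message need not be uniform.

**MRD coset schemes.** A *linear MRD $(n,\mu)$ code* is a $\mu$-dimensional $F$-subspace $C\subseteq F^n$ in which every nonzero word has rank greater than $k$. Let $H\in F^{k\times n}$ be a parity-check matrix, so that $C=\ker H$. The *coset scheme* has message set $F^k$ and chooses $X_s$ uniformly from $\{x:Hx=s\}$. Its rate is $k$, and its decoder is $x\mapsto Hx$.

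**Theorem 1** (Silva and Kschischang [1, Theorem 4]).

* **(a)** *The coset scheme of any linear MRD $(n,\mu)$ code is secure against every matrix $B$ over $\mathbb F_q$ with at most $\mu$ rows.*
* **(b)** *For any feasible network code, a scheme that is secure against every set of at most $\mu$ links has rate at most $n-\mu$.*
* **(c)** *A linear MRD $(n,\mu)$ code exists.*

*Hence the maximum secure rate is $n-\mu$. A fixed coset scheme, based on any linear MRD $(n,\mu)$ code, attains it with every feasible $\mathbb F_q$-linear network code.*

## 2. Previous proofs and what is new

Cai and Yeung [3] obtained the rate $n-\mu$ over large fields. Coset coding is due to Ozarow and Wyner [4], and El Rouayheb and Soljanin [5] applied it to networks. Silva and Kschischang [1] made the scheme independent of the network code. Their journal paper [2] adds error correction and shows that $m\ge n$ is necessary.

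I know three routes to part (a).

**The stacked matrix [1].** One reduces to a full-rank $B$ and proves that $\left[\begin{smallmatrix}H\\B\end{smallmatrix}\right]$ is nonsingular. The proof completes $B$ to an invertible matrix and cites Gabidulin's parity-check criterion. An entropy calculation then gives secrecy. The nonsingularity lemma can be shortened by rank–nullity, but the reduction and the entropy calculation remain.

**Leakage formulas [6, 7].** One computes the mutual information between message and observation in terms of the dual code. One then applies the theorem that the dual of an MRD code is MRD. This approach, recently recast in terms of $q$-polymatroids [8], gives more information but needs more theory.

**Uniform projections [9].** Yang and Honold [9, Lemma 2.4] give a short direct proof that every full-rank $B'\in\mathbb F_q^{\mu\times n}$ maps an MRD code bijectively onto $F^\mu$. To deduce (a), enlarge the row space of $B$ to dimension $\mu$ and write $B=AB'$. By the lemma, $B'X_s$ is uniform for each $s$. Now apply $A$. This is the shortest route I can assemble from the literature.

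**What is new.** The contribution is the proof. All three routes determine the distribution or the entropy of the wiretapper's observation. We determine neither. Instead we choose a representative of the message's coset that $B$ annihilates, and the message cancels from the observation. Dependent tapped links only enlarge $\ker B$, so they need no separate treatment.

Compared with the third route, this removes the auxiliary matrix $B'$, the factorization $B=AB'$ and the uniformity argument. The saving is modest, since that route is already short. We also replace the entropy proof of (b) in [1] by a count.

**Credit for the ingredients.** The individual ideas are classical.

* Translating by an invisible encoding is the privacy argument for linear secret sharing, as in Karchmer and Wigderson [13].
* Steps 2 and 3 below prove the half of Gabidulin's criterion [11] that [1] cites. They are also an instance of the complementarity of MRD codes and optimal anticodes (see [12]).
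* The count in (b) follows Shannon's treatment of perfect secrecy [14].
* The proof of (c) is the standard proof for the Delsarte–Gabidulin construction [10, 11], as presented in [12]. It is included for completeness.

No cited result is assumed in what follows.

## 3. The proof

### (a) Secrecy

1. Since $B$ has at most $\mu$ rows, there is a matrix $T\in\mathbb F_q^{n\times k}$ of rank $k$ with $BT=0$.

2. For $0\ne z\in F^k$, the word $Tz$ is nonzero, as $T$ has a left inverse, and its rank is at most $k$, as its entries are $\mathbb F_q$-combinations of $z_1,\dots,z_k$. Hence $Tz\notin C$, that is, $HTz\ne0$.

3. The square matrix $HT$ is therefore invertible, so each message $s$ equals $HTz$ for some $z\in F^k$.

4. Thus $X_s$ is distributed as $Tz+R$ with $R$ uniform on $C$, and the observation is distributed as
$$B(Tz+R)=BR,$$
which does not depend on $s$. ∎

### (b) Optimality

By feasibility, some $\mu$ links have independent coding vectors. Let $B$ be their matrix, and fix a value $w$ that the wiretapper can observe on them. By security, every message has an encoding among the $Q^{n-\mu}$ solutions of $Bx=w$. Different messages have different encodings, so $|M|\le Q^{n-\mu}$. ∎

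### (c) Existence

Since $m\ge n$, there are $\mathbb F_q$-independent elements $g_1,\dots,g_n\in F$. For $a\in F^\mu$ put
$$f_a(t)=\sum_{i=0}^{\mu-1}a_it^{q^i},\qquad c_a=\bigl(f_a(g_1),\dots,f_a(g_n)\bigr)^{\mathsf T}.$$
If $a\neq0$, then $f_a$ is an $\mathbb F_q$-linear map with fewer than $q^\mu$ roots, so its kernel has dimension less than $\mu$. It therefore maps the span of the $g_j$ onto a space of dimension greater than $n-\mu$. Thus $c_a$ has rank greater than $k$, and in particular $c_a\ne0$. So the $F$-linear map $a\mapsto c_a$ is injective, and its image is a linear MRD $(n,\mu)$ code. ∎

This completes the proof of Theorem 1.

**Example.** The example in [1] has $F=\mathbb F_2(\alpha)$ with $\alpha^3=\alpha+1$, and
$$H=\begin{pmatrix}1&\alpha&\alpha^2\end{pmatrix},\qquad B=\begin{pmatrix}1&0&1\\0&1&1\end{pmatrix}.$$
Here $T=(1,1,1)^{\mathsf T}$. The message $s$ has the encoding $(z,z,z)^{\mathsf T}$ with $z=s/(1+\alpha+\alpha^2)$. This encoding puts zero on both tapped links.

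## 4. Supplement: the hypotheses are necessary

Each step of the secrecy proof uses one hypothesis.

| Step | Hypothesis |
|---|---|
| 1 | At most $\mu$ links are tapped. |
| 2 | Nonzero codewords have rank greater than $k$. |
| 3 | The code has codimension $k$. |
| 4 | The encoder is uniform on each coset. |

The equality case of the count in (b) shows that the distance, the size and the uniformity are all forced, even for nonlinear schemes. It also recovers the packet-length bound of [2]. This section is not needed for Theorem 1.

**Proposition 2.** *Let $0<\mu<n$, and allow any packet length $m\ge1$. Suppose a scheme with $Q^k$ messages is secure against every $B\in\mathbb F_q^{\mu\times n}$. Then each $X_s$ is uniform on a set of $Q^\mu$ words, any two of which differ by a word of rank greater than $k$. Moreover, $m\ge n$.*

*Proof.* Put $p(x)=\sum_s\Pr[X_s=x]$. At most one term of this sum is nonzero. Call a set $\{x:Bx=w\}$ a *cell* if $B\in\mathbb F_q^{\mu\times n}$ has rank $\mu$ and $w\in F^\mu$.

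A cell has $Q^k$ words. If it contains an encoding of one message, then by security it contains an encoding of every message, and so it consists of exactly one encoding of each. On such a cell, $p$ equals the common value of $\Pr[BX_s=w]$. On any other cell, $p=0$. So $p$ is constant on every cell.

If $x-y$ has rank at most $k$, then the vectors $b\in\mathbb F_q^{1\times n}$ with $b(x-y)=0$ form a space of dimension at least $\mu$. Hence $x$ and $y$ share a cell. Since $k\ge1$, this applies whenever $x$ and $y$ differ in a single entry. Therefore $p$ is constant on $F^n$, with value $Q^k/Q^n=Q^{-\mu}$, and each $X_s$ is uniform on $Q^\mu$ words. Two distinct encodings of the same message never share a cell, so their difference has rank greater than $k$.

Since $\mu\ge1$, two such encodings exist, and so $m>k$. Write words as $n\times m$ matrices over $\mathbb F_q$. Distinct encodings of one message cannot agree in their first $m-k$ columns, since their difference would then have rank at most $k$. Thus $q^{m(n-k)}\le q^{n(m-k)}$, which gives $m\ge n$. ∎
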